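\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dee}{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Geodesic flow on ellipsoids with equal semi-axes\\ by comparison with the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davison and Dullin proved that the geodesic flow on the three dimensional ellipsoid with $SO(2)\times SO(2)$ symmetry has three global actions, and that the momentum map sends the energy surface onto a convex polygon with elliptic singularities over its boundary only. We give a short proof. The polar decomposition of the linear map from the sphere to the ellipsoid yields a diffeomorphism of phase spaces which carries integrals to integrals. It turns the momentum map into the pair of height functions on $S^2\times S^2$, and the third action into an integral over a great circle, which is analytic by inspection. The same diffeomorphism gives the rest of their classification, for the ellipsoids with $SO(2)$ and $SO(3)$ symmetry.
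\end{abstract}

\section{Introduction}

Jacobi integrated the geodesic equations of the ellipsoid by separation of variables. For distinct semi-axes, smooth integrals in all dimensions are due to Uhlenbeck and Moser \cite{moser}, and the singularities of the Liouville foliation were studied by Zung \cite{zung}. Davison, Dullin and Bolsinov \cite{DDB} discovered that the three dimensional ellipsoid with equal middle semi-axes has monodromy, so that it has no global actions.

The other three dimensional ellipsoids with symmetry were classified by Davison and Dullin \cite{DD}. Their principal theorem concerns two pairs of equal semi-axes: the image of the energy surface is a convex polygon, its edges and corners are the only critical values and are elliptic, and three global actions exist. Their proof uses regular and singular reduction to find the critical points, and eigenvalue computations to find their types. The action of the reduced system fails to be differentiable where an angular momentum vanishes. They compute the jumps of its derivatives by residues, correct it in each quadrant, and check that the four transition matrices multiply to the identity.

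Here these steps are replaced by one observation from linear algebra: the energy-momentum map of the ellipsoid is that of the round sphere, up to constant factors and an explicit diffeomorphism. The diffeomorphism is not symplectic and does not conjugate the flows. This does no harm, because images, fibres and cycles do not depend on the symplectic form, and neither do the types of the critical points that occur. On the sphere the great circles supply a third global cycle, so nothing has to be glued.

The closest earlier work is that of Nguyen, Dawson and Dullin \cite{NDD}. They study the separable systems of the round $S^3$ on the space $S^2\times S^2$ of great circles, and remark on their strong resemblance to the systems of \cite{DDB,DD}. We use the same model of the space of great circles, and our diffeomorphism explains the resemblance. For the two dimensional ellipsoid a comparison of this kind, with the Euler top, is due to Bolsinov and Fomenko \cite{BF95} and Bolsinov and Dullin \cite{BD}. The operator $P^2$ below, which turns the round metric into that of the ellipsoid, is familiar from the work of Matveev and Topalov on geodesically equivalent metrics \cite{MT,topalov}. What we add is the use of its square root to transport the whole foliation. No result of these papers or of \cite{DD} is assumed.

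Section 2 constructs the diffeomorphism and section 3 proves the principal theorem. The last two sections are not needed for it. They recover the critical values, types and fibres found in \cite{DD} for equal largest or smallest semi-axes (section 4), and the fibres for three equal semi-axes (section 5). The singular reduced phase spaces described in \cite{DD} are not needed and are not discussed.

\section{The ellipsoid and the round sphere}

Let $A={\rm diag}(a_0,a_1,a_2,a_3)$ with $a_i=\sqrt{\alpha_i}>0$, in any order, and let ${\cal E}=A S^3\subset\R^4$. The phase space $M$ consists of the pairs $(x,y)$ with $x\in{\cal E}$ and $y\ne0$ tangent to ${\cal E}$ at $x$. It carries the Liouville form $\lambda=y\cdot\dee x$ and the Hamiltonian $H=\frac12|y|^2$. We write $(q,v)$ for the corresponding variables of the unit sphere, so that $v\in q^\perp$, and put
\[
L_{ik}=x_iy_k-x_ky_i,\qquad \ell_{ik}=q_iv_k-q_kv_i .
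\]
If $a_i=a_k$ then $L_{ik}$ generates a rotation of ${\cal E}$ and is an integral.

The matrix $A$ maps $q^\perp$ onto the tangent space of ${\cal E}$ at $Aq$. Take the polar decomposition
\[
A|_{q^\perp}=U_qP_q .
\]
Thus $P_q$ is the positive symmetric operator on $q^\perp$ with $P_q^2u\cdot w=Au\cdot Aw$, and $U_q$ is an isometry of $q^\perp$ onto that tangent space. Both are real analytic in $q$, since the square root is analytic on positive definite matrices. Hence
\[
\Phi(q,v)=(Aq,U_qv)
\]
is an analytic diffeomorphism from the phase space of the sphere onto $M$.

\begin{lemma}\label{lem:phi}
We have $2H\circ\Phi=|v|^2$ and $\Phi^*\lambda=v\cdot P_q\,\dee q$. If $a_i=a_k$ then $L_{ik}\circ\Phi=a_i\ell_{ik}$.
\end{lemma}

\begin{proof}
The first two formulae hold because $U_q$ is an isometry. If $a_i=a_k$, the rotation field $\xi=q_ie_k-q_ke_i\in q^\perp$ satisfies $A\xi=a_i\xi$. Therefore $P_q^2\xi=a_i^2\xi$, so $P_q\xi=a_i\xi$ and $U_q\xi=\xi$. This gives $L_{ik}\circ\Phi=a_i\,\xi\cdot U_qv=a_i\,\xi\cdot v=a_i\ell_{ik}$.
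\end{proof}

From now on we identify the two phase spaces by $\Phi$. All our integrals are homogeneous in the momenta, so in proofs we may take the energy to be $h=\frac12$. The energy surface is then the manifold $\Sigma$ of orthonormal pairs $(q,v)$. The \emph{great circle flow}
\[
(q,v)\mapsto(c(t),\dot c(t)),\qquad c(t)=q\cos t+v\sin t,
\]
makes $\Sigma$ a principal circle bundle over the Grassmannian of oriented planes in $\R^4$. The $\ell_{ik}$ are the Pl\"ucker coordinates of the plane. We group them as
\[
n=\ell_{01},\quad m=\ell_{23},\quad z_0=\ell_{02}+\imag\ell_{03},\quad z_1=\ell_{12}+\imag\ell_{13}.
\]
The Grassmannian is given by the normalisation and the Pl\"ucker relation,
\begin{equation}\label{eq:plucker}
n^2+m^2+|z_0|^2+|z_1|^2=1,\qquad nm={\rm Im}\,\bar z_0z_1 .
\end{equation}
Equivalently, the two vectors
\[
X_\pm=(n\pm m,\ z_0\pm\imag z_1)\in\R\times\C
\]
have length one. This is the classical identification with $S^2\times S^2$. We call $\mu_\pm=n\pm m$ the \emph{height} of $X_\pm$.

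We also recall the definition of the type of a critical point \cite[Chapter 1]{BF}. Let $f=(f_1,f_2)$ be two commuting integrals, restricted to the energy surface, and let $\dee f$ have corank $r>0$ at a point. Take the linear combinations of $f_1,f_2$ that are critical there. Their Hessians, restricted to $\ker\dee f$, form a space ${\cal Q}$ of quadratic forms. These descend to Poisson commuting forms on a symplectic space of dimension $2r$, the quotient of $\ker\dee f$ by the Hamiltonian vector fields of $H,f_1,f_2$. The point is non-degenerate if ${\cal Q}$ is a Cartan subalgebra of $sp(2r,\R)$, and its type is the conjugacy class of that subalgebra.

\begin{lemma}\label{lem:type}
A point of corank one is elliptic if ${\cal Q}$ contains a semi-definite form of rank two, hyperbolic if ${\cal Q}$ contains an indefinite form, and degenerate otherwise. A point of corank two is elliptic-elliptic if $\dim{\cal Q}=2$ and ${\cal Q}$ contains a semi-definite form of rank four.
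\end{lemma}

\begin{proof}
The first statement is the classification of quadratic forms on a symplectic plane. In the second case the linear flows of ${\cal Q}$ preserve a definite form on $\R^4$. They lie in a compact subgroup of $Sp(4,\R)$, hence in $U(2)$ after a conjugation. Since they commute, a further conjugation takes ${\cal Q}$ onto the diagonal subalgebra of $u(2)$, which is the elliptic-elliptic Cartan subalgebra.
\end{proof}

These criteria do not mention the symplectic form. They are unchanged by a diffeomorphism of the target of $f$, and if $f$ factors through a submersion they can be checked on its base. In particular we may check them on $S^2\times S^2$.

\section{Ellipsoid with $SO(2)\times SO(2)$ symmetry}

Let $a_0=a_1=a$ and $a_2=a_3=b$. The angular momenta $J_1=L_{01}$ and $J_2=L_{23}$ commute with $H$ and with each other.

\subsection{The Liouville foliation}

\begin{theorem}\label{thm:22}
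The image of the energy surface $H=h>0$ under $(J_1,J_2)$ is the convex polygon
\[
\frac{|j_1|}{a}+\frac{|j_2|}{b}\le\sqrt{2h}.
\]
Interior points are regular values and have fibre $T^3$. Over a point of an open edge the fibre is $T^2$ and consists of elliptic points of corank one. Over a corner the fibre is $S^1$ and consists of elliptic-elliptic points. In particular $(H,J_1,J_2)$ is Liouville integrable.
\end{theorem}

\begin{proof}
By lemma \ref{lem:phi} we have $J_1/a\pm J_2/b=\mu_\pm$ on $\Sigma$. Up to a linear change of coordinates, the momentum map is therefore the projection $\Sigma\to S^2\times S^2$ followed by the two height functions. Its image is the square $|\mu_\pm|\le1$, which is the stated polygon.

The height on $S^2$ is critical only at the poles, where it equals $\pm1$ and has a definite Hessian. So the corank is the number of poles among $X_+,X_-$, which is $0$, $1$, $2$ over the interior, the open edges and the corners. Lemma \ref{lem:type} gives the types. At a corner the two Hessians are independent, and their sum or their difference is definite.

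Let $(\theta_1,\theta_2,t)\in\R^3$ act on $\Sigma$ by rotation through $\theta_1$ in the $01$-plane, rotation through $\theta_2$ in the $23$-plane, and the great circle flow for time $t$. These three motions commute and are $2\pi$-periodic. They fix $\mu_\pm$ and multiply $z_0\pm\imag z_1$ by $e^{\imag(\theta_2\pm\theta_1)}$. A fibre is the preimage in $\Sigma$ of a product of two parallels, so it is a single orbit. It is thus a torus, of dimension $3$, $2$ or $1$ respectively.
\end{proof}

\subsection{Actions}

We use the Liouville--Arnold theorem in the following form \cite[\S\S49--50]{arnold}. The form $\lambda$ is closed on each regular torus, and if $\gamma_1,\gamma_2,\gamma_3$ is a basis of its first homology that varies continuously with the torus, then the functions $\frac1{2\pi}\oint_{\gamma_k}\lambda$ are action variables.

Define $I$ by integrating $\lambda/2\pi$ over the orbits of the great circle flow. By lemma \ref{lem:phi}, at arbitrary energy,
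\begin{equation}\label{eq:I}
I(q,v)=\frac{|v|}{2\pi}\int_0^{2\pi}\dot c\cdot P_c\,\dot c\ \dee t,\qquad c(t)=q\cos t+\frac{v}{|v|}\sin t .
\end{equation}

\begin{theorem}\label{thm:actions}
The functions $J_1$, $J_2$ and $\frac12(I+J_1+J_2)$ are real analytic on $M$ and are action variables on the whole set of regular tori. Thus there are three global actions and no monodromy.
\end{theorem}

\begin{proof}
The integrand of \eqref{eq:I} is analytic, hence so is $I$.

If $(\theta_1,\theta_2,t)$ fixes a regular point then $\theta_2\pm\theta_1\equiv0$, so $(\theta_1,\theta_2)\equiv(0,0)$ or $(\pi,\pi)$ modulo $2\pi$. These rotations send $(q,v)$ to $(q,v)$ and $(-q,-v)$, which requires $t\equiv0$ and $t\equiv\pi$ respectively. Every regular point therefore has the same stabiliser, the lattice with basis
\[
\gamma_1=(2\pi,0,0),\qquad\gamma_2=(0,2\pi,0),\qquad\gamma_3=(\pi,\pi,\pi).
\]
This is a continuous basis of cycles on all regular tori at once. For $k=1,2$ we have $\lambda=J_k\,\dee\theta_k$ along $\gamma_k$, so the corresponding action is $J_k$. The great circle is the cycle $(0,0,2\pi)=2\gamma_3-\gamma_1-\gamma_2$, so the action of $\gamma_3$ is $\frac12(I+J_1+J_2)$.
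\end{proof}

This completes the proof of the principal theorem. The flows of the three actions are $2\pi$-periodic on a dense set, hence everywhere. So they define a $T^3$ action on all of $M$, including the singular fibres.

To compare with \cite{DD}, write $q=(e^{\imag\theta_1}\cos\phi,\ e^{\imag\theta_2}\sin\phi)\in\C^2$. The eigenvalues of $P_q$ in the directions of $\theta_1,\theta_2,\phi$ are $a$, $b$ and $\rho=(a^2\sin^2\phi+b^2\cos^2\phi)^{1/2}$. Hence
\[
\lambda=j_1\dee\theta_1+j_2\dee\theta_2+p_\phi\dee\phi,\qquad
p_\phi^2=\rho^2\Big(2h-\frac{j_1^2}{a^2\cos^2\phi}-\frac{j_2^2}{b^2\sin^2\phi}\Big).
\]
For $j_1j_2\ne0$ a great circle projects to a centred ellipse in each factor of $\C^2$. Along it $\theta_k$ changes by $2\pi\,{\rm sign}\,j_k$, while $\phi$ oscillates twice. If $I_\phi=\frac1{2\pi}\oint p_\phi\dee\phi$ is taken over one oscillation, then
\[
I=2I_\phi+|J_1|+|J_2| .
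\]
This accounts for the kinks of the natural action $I_\phi$ on the axes.

Davison and Dullin ask for a single smooth formula for the third action in terms of standard complete elliptic integrals. Evaluating \eqref{eq:I} gives a single smooth formula, although not one in Legendre normal form.

\begin{proposition}
Let $\mu_\pm=(j_1/a\pm j_2/b)/\sqrt{2h}$ and $\Delta=(1-\mu_+^2)(1-\mu_-^2)$. Then
\[
\frac{I}{\sqrt{2h}}=\frac{a+b}2+\frac{a-b}2\,\mu_+\mu_-+\frac{(a-b)^2\Delta}{4\pi}\int_0^\pi\frac{\sin^2\tau\ \dee\tau}{\rho+\sigma},
\]
where $\rho$ and $\sigma=a\sin^2\phi+b\cos^2\phi$ are evaluated at $\cos2\phi=\mu_+\mu_-+\sqrt\Delta\cos\tau$. The right hand side is analytic on the closed polygon.
\end{proposition}

\begin{proof}
Take $h=\frac12$ and, by continuity, $j_1j_2\ne0$. Along $c$ the functions $u=\cos^2\phi$ and $1-u$ are quadratic forms in $(\cos t,\sin t)$ with determinants $n^2$ and $m^2$. After a shift of $t$ we have $u=u_0+u_1\cos2t$, where $u_1\ge0$, $u_0^2-u_1^2=n^2$ and $(1-u_0)^2-u_1^2=m^2$. Thus $2u_0-1=\mu_+\mu_-$ and $4u_1^2=\Delta$. Since $\rho^2-\sigma^2=(a-b)^2\sin^2\phi\cos^2\phi$,
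\[
\dot c\cdot P_c\,\dot c=\dot c\cdot A\dot c+(\rho-\sigma)\dot\phi^2=\dot c\cdot A\dot c+\frac{(a-b)^2\,\dot u^2}{4(\rho+\sigma)} .
\]
The mean of $\dot c\cdot A\dot c$ is $au_0+b(1-u_0)$, because $\dot c(t)=c(t+\pi/2)$. Averaging with $\tau=2t$ gives the formula. The denominator is positive, and the substitution $\tau\mapsto\pi-\tau$ shows that the integral is even in $\sqrt\Delta$. It is therefore analytic in $\mu_\pm$.
\end{proof}

\section{Ellipsoids with 112 and 211 symmetry}

Let $\alpha_2=\alpha_3=\alpha$. We label the other axes so that $\alpha_0<\alpha_1<\alpha$ in the 112 case and $\alpha_0>\alpha_1>\alpha$ in the 211 case, and put $\eps=1$ and $\eps=-1$ respectively.

\subsection{The third integral}

For distinct semi-axes the functions
\[
F_i=y_i^2+\sum_{k\ne i}\frac{L_{ik}^2}{\alpha_i-\alpha_k}
\]
are integrals of the geodesic flow \cite{moser}. They too are carried by $\Phi$ to integrals of the sphere.

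\begin{lemma}\label{lem:F}
For distinct semi-axes, $F_i\circ\Phi=\alpha_i\sum_{k\ne i}\ell_{ik}^2/(\alpha_i-\alpha_k)$.
\end{lemma}

\begin{proof}
Fix $q$ and $i$, and write $P=P_q$, $[u]_k=q_iu_k-q_ku_i$ and
\[
K(u,w)=\sum_{k\ne i}\frac{[u]_k[w]_k}{\alpha_i-\alpha_k},\qquad u,w\in q^\perp .
\]
Since $P^2u-A^2u$ is a multiple of $q$, we have $[P^2u]_k=\alpha_k[u]_k-(\alpha_i-\alpha_k)q_ku_i$. Together with $\sum_kq_k[w]_k=-w_i$ this gives
\[
K(P^2u,w)=u_iw_i+\sum_{k\ne i}\frac{\alpha_k[u]_k[w]_k}{\alpha_i-\alpha_k}.
\]
The right hand side is symmetric in $u$ and $w$. So $P^2$ is self-adjoint for $K$, and so is $P$, which is a polynomial in $P^2$. Now put $v=Pw$. Then $y=Aw$ and $L_{ik}=a_ia_k[w]_k$, whence $F_i=\alpha_iK(P^2w,w)=\alpha_iK(v,v)$.
\end{proof}

As $\alpha_3\to\alpha_2=\alpha$ the sum $F_2+F_3$ tends to
\[
G=y_2^2+y_3^2+\frac{L_{02}^2+L_{03}^2}{\alpha-\alpha_0}+\frac{L_{12}^2+L_{13}^2}{\alpha-\alpha_1}.
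\]
It commutes with $H$ by continuity, and with $J=L_{23}$ by rotational invariance. Since $\Phi$ is continuous in $A$, lemmas \ref{lem:phi} and \ref{lem:F} give
\begin{equation}\label{eq:W}
J=\sqrt\alpha\,m,\qquad G=m^2+\eps W,\qquad W=\beta_0|z_0|^2+\beta_1|z_1|^2,
\end{equation}
where $\beta_i=\alpha/|\alpha-\alpha_i|$. In both cases $0<\beta_0<\beta_1$.

\subsection{The Liouville foliation}

Put $D=(\alpha-\alpha_0)(\alpha-\alpha_1)$ and $j_*=\sqrt{2\alpha h\beta_0/\beta_1}$, and define three curves in the $(j,g)$-plane by
\begin{align*}
C_i:\quad g&=\frac{2\alpha h}{\alpha-\alpha_i}-\frac{\alpha_i\,j^2}{\alpha(\alpha-\alpha_i)}, && j^2\le2\alpha h,\quad i=0,1,\\
C_*:\quad g&=\eps\sqrt{\frac{8\alpha h}{D}}\,|j|-\frac{\alpha^2-\alpha_0\alpha_1}{\alpha D}\,j^2, && |j|\le j_* .
\end{align*}

\begin{theorem}
The image of the energy surface $H=h>0$ under $(J,G)$ consists of these curves, which are the critical values, and the two chambers they enclose. The fibre is one $T^3$ between $C_1$ and $C_0$, and two $T^3$ between $C_0$ and $C_*$. The critical points and singular fibres are as follows, where $B$ is the figure eight.
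\begin{center}
\begin{tabular}{lll}
critical value & type & fibre\\ \hline
common ends of $C_0$ and $C_1$ & elliptic-elliptic & $S^1$\\
origin & elliptic-elliptic & two $S^1$\\
$C_1$,\quad $j^2<2\alpha h$ & elliptic & $T^2$\\
$C_0$,\quad $j_*^2<j^2<2\alpha h$ & elliptic & $T^2$\\
$C_0$,\quad $|j|=j_*$ & degenerate, corank one & $T^2$\\
$C_0$,\quad $|j|<j_*$ & hyperbolic & $B\times T^2$\\
$C_*$,\quad $0<|j|<j_*$ & elliptic & two $T^2$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By \eqref{eq:W} it suffices to study $(m,W)$ on $S^2\times S^2$. In these variables $j_*$ becomes $m_*=\sqrt{\beta_0/\beta_1}$, and the curves become
\[
C_i:\ W=\beta_i(1-m^2),\qquad C_*:\ W=2\sqrt{\beta_0\beta_1}\,|m|-(\beta_0+\beta_1)m^2 .
\]
The values of $W$ on $C_0$ and $C_*$ differ by $\beta_1(|m|-m_*)^2$, so these curves are tangent at $|m|=m_*$.

First take the four points with $z_0=z_1=0$, near which $(z_0,z_1)$ are coordinates. The two with $n=\pm1$ form the preimage of the origin, and there the quadratic part of $m$ is $\pm{\rm Im}\,\bar z_0z_1$. The other two are the levels $m=\pm1$, and there it is $\mp\frac12(|z_0|^2+|z_1|^2)$. At all four points $\dee m=\dee W=0$, and the quadratic part of $m$ is not proportional to the definite form $W$. Lemma \ref{lem:type} gives the first two rows of the table.

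Elsewhere $\dee m\ne0$, because $2m=\mu_+-\mu_-$, and the rotation $(z_0,z_1)\mapsto e^{\imag\theta}(z_0,z_1)$ acts freely. Its quotient map on $\C^2$ is the Hopf map, with components
\[
s_1=|z_1|^2-|z_0|^2,\qquad s_2=2\,{\rm Re}\,\bar z_0z_1,\qquad 2\,{\rm Im}\,\bar z_0z_1=2nm .
\]
By \eqref{eq:plucker} the quotient of a level $|m|<1$ is the surface $1-m^2-n^2=(s_1^2+s_2^2+4n^2m^2)^{1/2}$ in $(n,s_1,s_2)$-space. Squaring and rearranging, this is
\[
S_m:\quad n^2+R=1+m^2,\qquad R=\sqrt{s_1^2+s_2^2+4m^2}.
\]
It is a sphere, made of two copies of the disc $|s|\le1-m^2$ joined along the equator $n=0$. It is smooth except at the points $n=\pm1$ of $S_0$, which were treated above. With $\beta=\frac12(\beta_1+\beta_0)$ and $\delta=\frac12(\beta_1-\beta_0)$ we have
\[
W=\beta(1-m^2-n^2)+\delta s_1=\beta(R-2m^2)+\delta s_1 .
\]
The remaining critical points have corank one. They correspond to the critical points of $W$ on $S_m$, and ${\cal Q}$ is spanned by the Hessian of this function.

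On an open hemisphere we use $s$ as coordinate. For $m\ne0$ the Hessian of $R$, and hence of $W$, is positive definite. The only critical point in the $s$-plane has $s_2=0$ and $\beta s_1=-\delta R$, so that $R=(m_*+m_*^{-1})|m|$. It lies in the open disc $R<1+m^2$ exactly when $|m|<m_*$, and its value is on $C_*$. For $m=0$ there is no critical point with $s\ne0$, since $\beta>\delta$, and the level curves around the minimum $s=0$ are ellipses.

On the equator $W$ is $\delta s_1$ plus a constant, so only the points $s=(\pm(1-m^2),0)$ can be critical. Near them $(n,s_2)$ are coordinates and $s_1^2=(1-m^2)^2-2(1+m^2)n^2-s_2^2+n^4$. Up to terms of order four we obtain, respectively,
\begin{align*}
W&=\beta_1(1-m^2)-\frac{(\beta_1-\beta_0m^2)\,n^2+\frac12\delta s_2^2}{1-m^2},\\
W&=\beta_0(1-m^2)+\frac{(\beta_1m^2-\beta_0)\,n^2+\frac12\delta s_2^2}{1-m^2}.
\end{align*}
The first point lies over $C_1$ and is a non-degenerate maximum. The second lies over $C_0$. It is a saddle for $|m|<m_*$, degenerate for $|m|=m_*$, and a non-degenerate minimum for $|m|>m_*$. Lemma \ref{lem:type} now gives all the types.

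For $m_*\le|m|<1$ the function $W$ has just two critical points on $S_m$, so its extreme levels are points and the others are circles. For $|m|<m_*$ it has a maximum, a saddle, and two minima of equal value. Its regular levels are then one circle above the saddle and two circles below, and these two join in a figure eight at the saddle. Finally, over each level not yet treated, the fibre in $\Sigma$ is a principal bundle for the torus $T^2$ formed by the rotation and the great circle flow. The bundle is trivial, since the base is a graph and the group is connected.
\end{proof}

\section{Ellipsoids with 13 and 31 symmetry}

Let $\alpha_1=\alpha_2=\alpha_3=\alpha$, with $\alpha_0$ either smaller or larger. The vector ${\bf L}=(L_{23},L_{31},L_{12})$ is conserved, and its length $J$ commutes with its components. The pair $(H,J)$ is the energy-Casimir map.

\begin{theorem}
On the energy surface $H=h>0$ the range of $J^2$ is $[0,2\alpha h]$. The fibre of $(H,J)$ is $S^1\times S^2$ for $J=0$ and $SO(3)$ for $J^2=2\alpha h$. The values in between are regular, and their fibre is $S^1\times SO(3)$, a $T^2$ bundle over the sphere $|{\bf L}|=J$. There the four integrals $(H,{\bf L})$ are independent, so the flow is non-commutatively integrable.
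\end{theorem}

\begin{proof}
Write $q=(q_0,q')$ and $v=(v_0,v')$. On $\Sigma$, lemma \ref{lem:phi} gives
\[
{\bf L}=\sqrt\alpha\ q'\times v',\qquad J^2=\alpha(1-r^2),\qquad r^2=q_0^2+v_0^2 .
\]
The level $r=0$ consists of the orthonormal pairs $(q',v')$ in $\R^3$, so it is $SO(3)$. For $r>0$ the great circle flow rotates $(q_0,v_0)$ with unit angular speed. The level is therefore the product of $S^1$ with the section $q_0=r$, $v_0=0$, which is given by
\[
|v'|=1,\qquad q'\cdot v'=0,\qquad |q'|^2=1-r^2 .
\]
The section is $S^2$ for $r=1$ and $SO(3)$ for $r<1$. This identifies the set $0<r<1$ with $(0,1)\times S^1\times SO(3)$. The length of ${\bf L}$ is a coordinate on the first factor, and its direction is the standard circle bundle $SO(3)\to S^2$ on the last. Hence ${\bf L}$ is a submersion there, with fibre $T^2$.
\end{proof}

\end{document}
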